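\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}^{n-2}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sem}{\setminus}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The $p$-harmonic eigenvalue problem in arbitrary cones]{The $p$-harmonic eigenvalue problem in arbitrary cones and a Faber--Krahn inequality}
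\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions to equations of $p$-Laplace type which vanish on the boundary of an open connected cone in $\rn$. The only assumption on the cone is that its complement has positive capacity. We show that a regular and a singular solution exist, that each is homogeneous, and that each is unique among solutions of finite order. Our main result concerns the $p$-Laplacian. If $p\geq 2$, then among all cones of a given solid angle the circular cone, and essentially no other, minimizes the size of both degrees of homogeneity. This range is sharp: for every $1<p<2$ the inequality for the regular solution is false in all large dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D$ be an open connected subset of the unit sphere $\sph$, $n\geq2$, and let $K=\{ty:t>0,\ y\in D\}$ be the cone with base $D$. Fix $p$, $1<p<\infty$. The function
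\begin{equation}\label{1.1}
u(x)=|x|^{\la}\,\phi(x/|x|)
\end{equation}
is $p$-harmonic in $K$, with zero boundary values on $\partial K\sem\{0\}$, when $\phi\in W^{1,p}_0(D)$ solves
\begin{equation}\label{1.2}
-\dv\big((\la^2\phi^2+|\nabla\phi|^2)^{\frac{p-2}{2}}\nabla\phi\big)
=\la\,[\la(p-1)+n-p]\,(\la^2\phi^2+|\nabla\phi|^2)^{\frac{p-2}{2}}\phi .
\end{equation}
The values of $\la$ for which $\phi$ is positive govern the behavior of $p$-harmonic functions at a conical boundary point and at infinity. The model case is the circular cone
\[
K(\al)=\{x:\ x_1>|x|\cos\al\},\qquad 0<\al\leq\pi .
\]

For circular cones, \eqref{1.2} was studied by Krol' and Maz'ya \cite{KM} and by Krol' \cite{K}. For smooth $D$, Tolksdorf \cite{To} showed that there are exactly two such eigenvalues, $\la_2<0<\la_1$, and that both are simple. Porretta and V\'eron \cite{PV} found another proof. Gkikas and V\'eron \cite{GV} constructed a singular solution for every base with nonpolar complement, and proved uniqueness for Lipschitz bases. Akman, Lewis, and Vogel \cite{ALV} treated equations $\nabla\cdot\nabla f(\nabla u)=0$ in $K(\al)$ and computed $\la_1=1-(n-1)/p$ for the slit $K(\pi)$ when $p>n-1$. They asked whether the variational form of the equation and the smoothness of $f$ are needed. The uniqueness proofs in \cite{GV,ALV} rest on boundary Harnack inequalities of Lewis and Nystr\"om (see \cite{LN}). Hara \cite{H} has recently proved a boundary Harnack inequality for $p$-harmonic functions in uniform domains. He also showed that, within a natural class of domains, the inequality characterizes uniformity. So this tool is not available in a general cone.

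Much more is known when $p=2$. In that case \eqref{1.2} is the Dirichlet eigenvalue problem for the spherical Laplacian, and Ancona \cite{An} proved uniqueness of the positive harmonic function vanishing on the boundary of an arbitrary cone. Moreover, by a theorem of Sperner \cite{Sp}, the circular cone has the smallest $\la_1$ among cones of a given solid angle. This Faber--Krahn inequality reduces lower bounds for $\la_1$ to an ordinary differential equation, and it is the starting point of the work of Friedland and Hayman \cite{FH}. Its proof is by symmetrization of a Rayleigh quotient. For $p\neq2$ no such quotient is known for \eqref{1.2}, and to our knowledge the inequality has been neither proved nor disproved for any $p\neq2$ and $n\geq3$. The closest result we know is a recent Faber--Krahn inequality of Crasta and Fragal\`a \cite{CF} for a different problem, that of operators of normalized $p$-Laplace type.

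In this paper we prove existence and uniqueness in arbitrary cones, and we determine the values of $p$ for which the Faber--Krahn inequality for $\la_1$ holds in every dimension. We first fix notation. Let $\lan\cdot,\cdot\ran$ be the inner product of $\rn$, let $|E|$ be the Lebesgue measure of $E$, and let $\sigma$ be surface measure on $\sph$. Put $w^\pm=\max\{\pm w,0\}$. Suprema of Sobolev functions are essential suprema. We always assume that for some $c<\infty$,
\begin{equation}\label{1.3}
\int_D|\zeta|^p\,d\sigma\leq c\int_D|\nabla\zeta|^p\,d\sigma\qquad\text{for all }\zeta\in C_0^\infty(D).
\end{equation}
This says that $\sph\sem D$ has positive $p$-capacity in the sphere. It holds if $\sigma(\sph\sem D)>0$, and also if $D\neq\sph$ and $p>n-1$.

Let $\A(x,\xi)\in\rn$ be defined for $x\neq0$ and $\xi\in\rn$, and measurable in $x$. Suppose that for some $\tilde a\geq1$, all $s,t>0$, and all $\xi\neq\xi'$,
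\begin{equation}\label{1.4}
\begin{split}
&(a)\quad \A(sx,t\xi)=t^{p-1}\A(x,\xi),\\
&(b)\quad \lan\A(x,\xi)-\A(x,\xi'),\xi-\xi'\ran\geq\tilde a^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
&(c)\quad |\A(x,\xi)-\A(x,\xi')|\leq\tilde a\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{split}
\end{equation}
A function $u\in W^{1,p}_{\rm loc}$ is $\A$-harmonic in an open set if $\int\lan\A(x,\nabla u),\nabla\zeta\ran\,dx=0$ for every test function $\zeta$. It is a subsolution if this integral is $\leq0$ whenever $\zeta\geq0$. The $p$-Laplacian corresponds to $\A=|\xi|^{p-2}\xi$.

To treat regular ($i=1$) and singular ($i=2$) solutions together, put
\[
\rho(x)=|x|,\ \ T_rx=rx\quad\text{if }i=1,\qquad\qquad \rho(x)=1/|x|,\ \ T_rx=x/r\quad\text{if }i=2 .
\]
Thus $\rho(T_rx)=r\rho(x)$. For $0<R\leq\infty$ let $O(R)=\{x\neq0:\rho(x)<R\}$. Let $\PP_i(R)$ be the set of functions $u\geq0$ on $O(R)$, vanishing outside $K$, such that
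\begin{equation}\label{1.5}
\begin{split}
&(i)\quad\ \ \zeta u\in W_0^{1,p}(K)\text{ for every }\zeta\in C_0^\infty(O(R)),\\
&(ii)\quad\ u\text{ is $\A$-harmonic in }K\cap O(R),\\
&(iii)\quad \textstyle\sup_{O(r)}u\to0\text{ as }r\to0 .
\end{split}
\end{equation}
Continuous boundary value zero on $\partial K\cap O(R)$ implies $(i)$, by the Caccioppoli inequality for $(u-\ep)^+$. We write $\PP_i^+(R)$ for the larger class in which $(ii)$ only asks that $u$ be a subsolution.

\begin{mytheorem}\label{thmA}
Let $1<p<\infty$, $n\geq2$, and $i\in\{1,2\}$, and assume \eqref{1.3} and \eqref{1.4}.
\begin{enumerate}
\item[$(a)$] There is $u_i\in\PP_i(\infty)$, positive in $K$, of the form \eqref{1.1} with $\la=\la_i(K)$, where $\la_2(K)<0<\la_1(K)$.
\item[$(b)$] Every $u\in\PP_i(\infty)$ which satisfies
\begin{equation}\label{1.6}
\liminf_{R\to\infty}\frac{\log\sup_{O(R)}u}{\log R}<\infty
\end{equation}
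is a constant multiple of $u_i$.
\item[$(c)$] If $0\not\equiv u\in\PP_i(R)$, then there is $\gamma\in(0,\infty)$ such that $r^{-|\la_i(K)|}\,u\circ T_r\to\gamma u_i$ as $r\to0$, uniformly on compact subsets of $K$.
\item[$(d)$] If $K\subset K'$ and $K'$ also satisfies \eqref{1.3}, then $|\la_i(K')|\leq|\la_i(K)|$. Equality holds if and only if $K'\sem K$ has $p$-capacity zero.
\end{enumerate}
\end{mytheorem}

\begin{remark}\label{rmk1}
Homogeneous solutions satisfy \eqref{1.6}. So for every base as in \eqref{1.3}, problem \eqref{1.2} has exactly two eigenvalues with a positive eigenfunction, and these eigenfunctions are unique up to a factor. This removes the Lipschitz hypothesis from \cite{GV}. Condition \eqref{1.6} is automatic for Lipschitz bases and for $K(\pi)$ (see Remark \ref{rmk3}). Hence Theorem \ref{thmA} also answers the question of \cite{ALV}, as far as existence and uniqueness are concerned.
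\end{remark}

For the $p$-Laplacian we write $\la_i(\al)=\la_i(K(\al))$. The solid angle of $K$ is $\sigma(D)$. Our main result is the following.

\begin{mytheorem}\label{thmB}
Let $\A=|\xi|^{p-2}\xi$, $n\geq3$, and $0<\al<\pi$. Let $K$ be any open connected cone with the same solid angle as $K(\al)$. If $p\geq2$, then for $i=1,2$,
\begin{equation}\label{1.7}
|\la_i(K)|\geq|\la_i(\al)| .
\end{equation}
Equality holds if and only if $K$ is a rotation of $K(\al)$ with a set of $p$-capacity zero removed. The same conclusions hold for $i=2$ when $3/2\leq p<2$, and for $i=1$ when $4n/(2n+1)\leq p<2$ and $\al\leq\pi/2$.
\end{mytheorem}

The restriction on $p$ is not an artifact of the proof.

\begin{mytheorem}\label{thmC}
Let $\A=|\xi|^{p-2}\xi$, $1<p<2$, and
\[
n\geq\max\Big\{\frac{17}{p-1},\ \frac{4}{2-p}\Big\}.
\]
For $\al<\pi$ close enough to $\pi$, the cone $K=\{x:|x_1|<|x|\cos\de\}$ with the same solid angle as $K(\al)$ satisfies $\la_1(K)<\la_1(\al)$.
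\end{mytheorem}

\begin{remark}\label{rmk2}
Thus the Faber--Krahn inequality for $\la_1$ holds in all dimensions if and only if $p\geq2$. Theorem \ref{thmB} and Lemma \ref{lem3.3} also give two sharp estimates in which the cone enters the exponent only through its solid angle. Let $p\geq2$ and let $K$, $\al$ be as in Theorem \ref{thmB}. Then every $u\in\PP_1^+(R)$ is $O(|x|^{\la_1(\al)})$ at the vertex. Also, if $u\in\PP_1^+(\infty)$ and $\liminf_{R\to\infty}R^{-\la_1(\al)}\sup_{|x|<R}u=0$, then $u\equiv0$.
\end{remark}

\subsection{Outline of the proofs of Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}}
Existence in Theorem \ref{thmA} comes from the fixed point argument of Krein and Rutman \cite{KR}. For uniqueness we use that a homogeneous solution $v$ satisfies $|\nabla v|\geq|\la|v/|x|$, however rough the cone is. This gives a Poincar\'e inequality with weight $|\nabla v|^{p-2}$ whose constant is small for functions with small support. Consequently $(u-kv)^\pm$ decays quickly from one dyadic annulus to the next, provided $k$ is changed by a small and summable amount at each step. The iteration is modeled on the proof of the linear boundary Harnack inequality by De Silva and Savin \cite{DS}. Our estimates are integral ones, and we never bound $u/v$ up to the boundary.

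For Theorem \ref{thmB} we work with $\psi=-|\la|^{-1}\log\phi$, as in \cite{K,PV}, and follow the flux through the level sets of $\psi$ in the manner of Talenti \cite{Ta}. The source term in the equation for $\psi$ depends on $|\nabla\psi|$, and the usual H\"older step does not apply. We replace it by the pointwise inequality of Lemma \ref{lem4.1}, whose multiplier is chosen separately on each level. The flux is then a subsolution of Krol's equation, and so cannot become infinite at a smaller angle than the flux of a circular cone with the same eigenvalue.

The idea behind Theorem \ref{thmC} is as follows. Splitting a small hole in the sphere into two holes of the same total area multiplies its capacity by $2^{p/(n-1)}$. But in high dimensions, placing the two holes opposite each other changes the effective conductivity $|\nabla u|^{p-2}$ by a factor near $2^{2-p}$. The second effect wins when $p<2$ and $n$ is large.

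Section \ref{sec2} collects basic estimates and proves existence. The rest of Theorem \ref{thmA} is proved in section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} contain the proofs of Theorems \ref{thmB} and \ref{thmC}. In section \ref{sec6} we list what remains open.

\section{Basic estimates for $\A$-harmonic functions}\label{sec2}

In this section and the next we fix $i$, omit it from the notation, and write $\A(\xi)$ for $\A(x,\xi)$. The letter $c$ denotes constants $\geq1$ which may depend on $p,n,\A$, and $K$. By \eqref{1.4} $(a)$, if $u$ is $\A$-harmonic then so is $t\,u\circ T_r$ for $r,t>0$. From \eqref{1.4} $(b)$, and H\"older's inequality when $p<2$, we see that for sequences $\xi_j,\xi_j'$ bounded in $L^p$,
\begin{equation}\label{2.1}
\int\lan\A(\xi_j)-\A(\xi_j'),\xi_j-\xi_j'\ran\,dx\to0\quad\Longrightarrow\quad\|\xi_j-\xi_j'\|_p\to0 .
\end{equation}

\begin{lemma}\label{lem2.1}
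\begin{enumerate}
\item[$(a)$] Nonnegative $\A$-harmonic functions satisfy Harnack's inequality and interior H\"older estimates.
\item[$(b)$] If $u\geq0$ is a subsolution in $B(x,2r)$ and $q>0$, then
\[
r^{p-n}\int_{B(x,r)}|\nabla u|^p\leq c\,r^{-n}\int_{B(x,2r)}u^p,\qquad \sup_{B(x,r)}u^q\leq c(q)\,r^{-n}\int_{B(x,2r)}u^q .
\]
\item[$(c)$] If a bounded subsolution $u\geq 0$ in a connected open set has the same supremum over some compact subset as over the whole set, then $u$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite{S,Tr}. Part $(c)$ is the weak Harnack inequality applied to $\sup u-u$.
\end{proof}

\begin{lemma}\label{lem2.2}
If $u\geq0$ satisfies \eqref{1.5} $(i)$ and is a subsolution in $K\cap O(R)$, then it is a subsolution in $O(R)$. Moreover, suppose $u^j\geq0$ satisfy \eqref{1.5} $(i),(ii)$ and are bounded in $L^p_{\rm loc}(O(R))$. Then a subsequence converges in $W^{1,p}_{\rm loc}(O(R))$, and locally uniformly in $K\cap O(R)$, to a function satisfying $(i),(ii)$.
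\end{lemma}
\begin{proof}
Let $0\leq\zeta\in C_0^\infty(O(R))$. For the first claim, test with $\zeta\min\{u/\ep,1\}$ and let $\ep\to0$. For the second, Lemma \ref{lem2.1} and Rellich's theorem give a subsequence which is bounded in $W^{1,p}_{\rm loc}(O(R))$, converges in $L^p_{\rm loc}(O(R))$, and converges locally uniformly in $K\cap O(R)$. Test the equations for $u^j$ and $u^k$ with $\zeta(u^j-u^k)$ and subtract. By \eqref{2.1} the gradients converge in $L^p_{\rm loc}(O(R))$, so $(i)$ and $(ii)$ pass to the limit.
\end{proof}

\subsection{Existence in Theorem \ref{thmA}}
Let $X$ be the completion of the restrictions to $O(1)$ of functions in $C_0^\infty(K)$, in the norm $\|h\|=\|\nabla h\|_{L^p(O(1))}$. Applying \eqref{1.3} on each sphere gives
\begin{equation}\label{2.2}
\int_{O(1)}|h|^p|x|^{-p}\,dx\leq c\,\|h\|^p ,
\end{equation}
so $X$ is a reflexive space of functions. Let $X_0$ be the closure in $X$ of $C_0^\infty(K\cap O(1))$. By the theory of monotone operators, for each $h\in X$ there is a unique $Hh\in h+X_0$ with
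\begin{equation}\label{2.3}
\int\lan\A(\nabla Hh),\nabla\zeta\ran\,dx=0\qquad\text{for all }\zeta\in X_0 .
\end{equation}
The map $H$ is bounded and positively homogeneous. It preserves order by the weak comparison principle, and it is continuous by \eqref{2.1}.

Fix $0<r<1$ and define $\mathcal Th=(Hh)\circ T_r\in X$. The map $\mathcal T$ is compact. Indeed, if $(h_j)$ is bounded, then a subsequence of $(Hh_j)$ converges in $L^p(\{r<\rho<1\})$. Test \eqref{2.3} with $\eta(Hh_j-Hh_k)$, where $\eta$ is a radial cutoff equal to $1$ on $O(r)$ and to $0$ near $\{\rho=1\}$. Then \eqref{2.1} shows that $(\mathcal Th_j)$ converges in $X$ along this subsequence.

Let $h_0$ be the restriction of a nonnegative function in $C_0^\infty(K)$ which is not identically zero on $\sph$. By Harnack's inequality $\mathcal Th_0$ is positive and continuous on $K\cap\{\rho\leq1\}$. Hence $\mathcal Th_0\geq\kappa_0h_0$ for some $\kappa_0>0$. For $\ep>0$ consider the map
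\[
h\mapsto\frac{\mathcal Th+\ep h_0}{\|\mathcal Th+\ep h_0\|}\qquad\text{on }\{h\in X:\ h\geq0,\ \|h\|\leq1\}.
\]
Its denominator is bounded below, by \eqref{2.2}. Schauder's theorem gives $h_\ep\geq0$ with $\|h_\ep\|=1$ and $\mathcal Th_\ep+\ep h_0=\kappa_\ep h_\ep$. If $t>0$ is the largest number with $h_\ep\geq th_0$, then $\kappa_\ep h_\ep\geq\mathcal Th_\ep\geq t\kappa_0h_0$, so $\kappa_\ep\geq\kappa_0$. Letting $\ep\to0$ and using compactness, we get $h\geq0$ with $\|h\|=1$ and $\mathcal Th=\kappa h$, where $\kappa\geq\kappa_0$.

Now $h=\kappa^{-1}(Hh)\circ T_r$ satisfies the equation in \eqref{2.3}. Thus $Hh=h$ and $h\circ T_r=\kappa h$. We use this identity to extend $h$ to $\rn\sem\{0\}$, where it satisfies \eqref{1.5} $(i),(ii)$ with $R=\infty$. The number $M=\sup_{\{r\leq\rho\leq1\}}h$ is finite by Lemmas \ref{lem2.1} and \ref{lem2.2}. Testing with $(h-M)^+\in X_0$ gives $h\leq M$ in $O(1)$. Therefore $\kappa\leq1$, and we write $\kappa=r^\ell$ with $\ell\geq0$.

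Let $v^m,\ell_m$ be the function and exponent obtained for $r=2^{-2^{-m}}$, normalized so that $v^m$ has $L^p$ norm one on $\{1/2<\rho<1\}$. Since $v^m\circ T_2=2^{\ell_m}v^m$, Harnack's inequality gives $\ell_m\leq c$. Hence $(v^m)$ is bounded in $L^p_{\rm loc}(\rn\sem\{0\})$. By Lemma \ref{lem2.2}, along a subsequence $\ell_m\to\ell\geq0$ and $v^m\to v\not\equiv0$, where $v$ satisfies $(i),(ii)$ and
\begin{equation}\label{2.4}
v\circ T_t=t^\ell v\qquad\text{for all }t>0 .
\end{equation}
If $\ell=0$, then $v$ is a positive constant in $\rn\sem\{0\}$, by Lemma \ref{lem2.1} $(c)$. This is impossible, since \eqref{1.3} holds for the restriction of $v$ to almost every sphere. So $\ell>0$. As $v$ is locally bounded, \eqref{1.5} $(iii)$ follows. This proves Theorem \ref{thmA} $(a)$, with $u_i=v$ and $|\la_i(K)|=\ell$.

\section{Weighted inequalities and uniqueness in Theorem \ref{thmA}}\label{sec3}

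Let $v$ and $\ell$ be as in \eqref{2.4}, and let constants depend also on $v$. Put $g=|\nabla v|$. Euler's identity gives
\begin{equation}\label{3.1}
g\geq\ell\,v/|x|>0\qquad\text{almost everywhere in }K .
\end{equation}
Let $A_0=K\cap\{1/2<\rho<1\}$ and $A_1=K\cap\{1/4<\rho<1/2\}$, so that $v\leq cg$ on $A_0\cup A_1$. Put
\[
\Pi u=2^\ell\,u\circ T_{1/2},
\]
and note that $\Pi v=v$.

We use the shifted $N$-functions of \cite{DE}. Let $p_-=\min\{p,2\}$, $p_+=\max\{p,2\}$, and $\Theta(t)=\int_0^t(1+\tau)^{p-2}\tau\,d\tau$. Then $\Theta$ is convex and $p_-\Theta\leq t\Theta'\leq p_+\Theta$. It follows that
\begin{equation}\label{3.2}
\Theta(kt)\leq k^{p_+}\Theta(t)\quad(k\geq1),\qquad\qquad \Theta'(s)\,t\leq\ep\,\Theta(s)+c(\ep)\,\Theta(t)\quad(\ep>0).
\end{equation}
For a scalar or vector valued function $w$ on $K$ define
\[
\N(w)=g^p\,\Theta(|w|/g),\qquad I(w)=\int_{A_0}\N(w)\,dx .
\]
Then $\N(w)$ is comparable to $(g+|w|)^{p-2}|w|^2$. In particular
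\begin{equation}\label{3.3}
\N(w)\leq c\,(g^p+|w|^p),\qquad |w|^p\leq g^p+c\,\N(w).
\end{equation}
Hence $I$ is continuous on $L^p(A_0)$. Also $I(w_j)\to0$ implies that $w_j\to0$ in measure on $A_0$. Finally, for $w\geq0$ put
\[
\de(w)=|A_1\cap\{w>0\}|\,/\,|A_1|,\qquad\qquad\nu=\frac1{n(p+1)} .
\]

\begin{lemma}\label{lem3.1}
If $0\leq w\in W_0^{1,p}(K)$ has compact support in $\rn\sem\{0\}$, then
\[
\int_{A_1}\N(w)\,dx\leq c\,\de(w)^\nu\int_K\N(\nabla w)\,dx .
\]
\end{lemma}
\begin{proof}
Put $h=w/v$, $F=v^p\Theta(h)$, and $E=\int_K\N(\nabla w)\,dx$. We claim that
\begin{equation}\label{3.4}
\int_Kg^p\Theta(h)\,dx\leq cE\qquad\text{and}\qquad\|F\|_{L^{n/(n-1)}(A_1)}\leq cE .
\end{equation}
By approximation, \eqref{3.3}, and Fatou's lemma, it is enough to prove this for $0\leq w\in C_0^\infty(K)$. Testing the equation for $v$ with $v\Theta(h)$ gives
\[
\int\big(h\Theta'(h)-\Theta(h)\big)\lan\A(\nabla v),\nabla v\ran\,dx=\int\Theta'(h)\lan\A(\nabla v),\nabla w\ran\,dx .
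\]
The left side is at least $c^{-1}\int g^p\Theta(h)$, and the right side is at most $c\int g^p\Theta'(h)|\nabla w|/g$. So \eqref{3.2} yields the first estimate. Next,
\[
\nabla F=v^{p-1}\big[(p\Theta(h)-h\Theta'(h))\nabla v+\Theta'(h)\nabla w\big].
\]
Since $v\leq cg$ on $A_1$, we have $F+|\nabla F|\leq c\,[g^p\Theta(h)+\N(\nabla w)]$ there. Extend $F$ by zero outside $K$. The second estimate now follows from the Sobolev inequality for $W^{1,1}$ on the annulus $\{1/4<\rho<1/2\}$.

Let $L\geq1$ and note that $\N(w)=g^p\Theta(hv/g)$. Where $g\geq Lv$, convexity gives $\N(w)\leq L^{-1}g^p\Theta(h)$. On the rest of $A_1$ we have $\N(w)\leq cL^pF$. By \eqref{3.4} and H\"older's inequality,
\[
\int_{A_1}\N(w)\,dx\leq c\,\big(L^{-1}+L^p\de(w)^{1/n}\big)E .
\]
If $\de(w)>0$ take $L=\de(w)^{-\nu}$. If $\de(w)=0$ there is nothing to prove.
\end{proof}

In the next two lemmas $R>1$. Statements with the sign $+$ hold for $u\in\PP^+(R)$, and those with the sign $-$ hold for $u\in\PP(R)$.

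\begin{lemma}\label{lem3.2}
If $1/2\leq k\leq2$ and $w=(u-kv)^\pm$, then $\int_{A_1}\N(w)\,dx\leq c\,\de(w)^\nu I(w)$.
\end{lemma}
\begin{proof}
Let $0\leq\eta\leq1$ be a smooth radial cutoff with $\eta=1$ for $\rho\leq1/2$ and $\eta=0$ for $\rho\geq3/4$. By \eqref{1.5} $(iii)$, the function $w_\ep=(w-\ep)^+$ vanishes where $\rho$ is small. So we may test the equations for $u$ and $kv$ with $\eta^{p_+}w_\ep$. Where $w>0$, the quantities $|\nabla u|+k|\nabla v|$ and $g+|\nabla w|$ are comparable. Therefore \eqref{1.4} gives
\[
\int_K\eta^{p_+}\N(\nabla w_\ep)\,dx\leq c\int_{A_0}\eta^{p_+}g^p\,\Theta'\Big(\frac{|\nabla w_\ep|}{g}\Big)\frac{w}{\eta g}\,dx .
\]
By \eqref{3.2} we have $\eta^{p_+}\Theta(t/\eta)\leq\Theta(t)$, and we may absorb the gradient term. This shows that the left side is at most $cI(w)$. Hence $\int_K\N(\nabla(\eta^{p_+}w_\ep))\,dx\leq cI(w)$. Apply Lemma \ref{lem3.1} to $\eta^{p_+}w_\ep$ and let $\ep\to0$.
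\end{proof}

The following lemma is our substitute for a boundary Harnack inequality.

\begin{lemma}\label{lem3.3}
There is $c_0\geq1$ with the following property. If $0<\ep\leq1/(2c_0)$ and $I((u-v)^\pm)\leq\ep^2$, then
\begin{equation}\label{3.5}
I\big((\Pi^ju-(1\pm c_0\ep)v)^\pm\big)\leq4^{-j}\ep^2\qquad\text{for }j=0,1,2,\dots
\end{equation}
Moreover, every $u\in\PP^+(R)$ satisfies
\begin{equation}\label{3.6}
u\leq c\,\rho^\ell\sup_{A_0}u\qquad\text{in }O(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_j=c_0\ep\,2^{-j-1}$, $k_0=1$, and $k_{j+1}=k_j\pm\tau_j$. Then $|k_j-1|\leq c_0\ep\leq1/2$. Put $w_j=(\Pi^ju-k_jv)^\pm$. We show by induction that $I(w_j)\leq4^{-j}\ep^2$, which implies \eqref{3.5}.

Assume this for $j$, and let $\tilde w=(\Pi^ju-k_{j+1}v)^\pm$. Thus $\tilde w\leq w_j$ and $w_{j+1}=\Pi\tilde w$. By homogeneity of $g$, \eqref{3.2}, and Lemma \ref{lem3.2},
\begin{equation}\label{3.7}
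I(w_{j+1})\leq c\int_{A_1}\N(\tilde w)\,dx\leq c_1\,\de(\tilde w)^\nu I(w_j).
\end{equation}
Fix $\de_0>0$ with $c_1\de_0^\nu\leq1/4$. Since $g^{p-2}v^2>0$ almost everywhere, we can fix $m>0$ with
\[
|A_1\cap\{g^{p-2}v^2<m\}|\leq\de_0|A_1|/2 .
\]
On $A_1\cap\{\tilde w>0\}$ we have $w_j\geq\tau_jv$, and so $\N(w_j)\geq c^{-1}\tau_j^2g^{p-2}v^2$. Lemma \ref{lem3.2} also gives $\int_{A_1}\N(w_j)\,dx\leq cI(w_j)$. By Chebyshev's inequality,
\[
\de(\tilde w)\leq\frac{\de_0}2+\frac{c\,I(w_j)}{m\,\tau_j^2}\leq\frac{\de_0}2+\frac{4c}{m\,c_0^2}.
\]
None of $c,c_1,\de_0,m$ depends on $c_0$. So we can choose $c_0$ to make the right side at most $\de_0$. Then \eqref{3.7} completes the induction.

To prove \eqref{3.6}, let $M>\sup_{A_0}u$. Choose a constant $t>0$ with $I(t)\leq(2c_0)^{-2}$ and apply \eqref{3.5} to $tu/M$. By \eqref{3.3}, $\|\Pi^ju\|_{L^p(A_0)}\leq cM$ for all $j\geq0$. Now use Lemmas \ref{lem2.2} and \ref{lem2.1} $(b)$ on dyadic annuli.
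\end{proof}

\begin{lemma}\label{lem3.4}
Let $u\in\PP^+(\infty)$, $u\leq v$, and $u\not\equiv v$. Then there is $k\in(0,1)$ such that $I((\Pi^ju-kv)^+)\to0$ as $j\to\infty$.
\end{lemma}
\begin{proof}
Put $w=v-u\geq0$ and $a=(|\nabla u|+g)^{p-2}$. By \eqref{3.1} and $|p-2|<p$, both $a$ and $1/a$ are locally integrable in $K$. Testing with $\zeta^2/(w+\ep)$, where $\zeta\in C_0^\infty(K)$, and using \eqref{1.4}, we get
\[
\int a\,\zeta^2|\nabla\log(w+\ep)|^2\,dx\leq c\int a\,|\nabla\zeta|^2\,dx .
\]
So $\nabla\log(w+\ep)$ is bounded in $L^1_{\rm loc}(K)$ as $\ep\to0$. The functions $\log(w+\ep)/\log\ep$ converge in $L^1_{\rm loc}(K)$ to the characteristic function of $\{w=0\}$, and their gradients converge to zero. Since $K$ is connected and $w\not\equiv0$, we conclude that $u<v$ almost everywhere in $K$.

For $0<t<1/2$ the function $(u/(1-t)-v)^+$ is at most $2tv$, and it vanishes unless $u>(1-t)v$. Hence
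\[
I\big((u/(1-t)-v)^+\big)\leq c\,t^2\int_{A_0\cap\{u>(1-t)v\}}g^p\,dx=o(t^2)\qquad\text{as }t\to0 .
\]
For small $t$ we may therefore apply Lemma \ref{lem3.3} to $u/(1-t)$ with $\ep=t/c_0$. This gives the claim with $k=1-t^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} $(c)$}
After a dilation we may assume $R>1$. Let $\gamma$ be the infimum of the numbers $k>0$ for which $I((\Pi^ju-kv)^+)\to0$. Lemma \ref{lem3.3}, applied to a small multiple of $u$, shows that $\gamma<\infty$. The same lemma, applied to $\Pi^ju/k$ for suitable $j$, shows that
\begin{equation}\label{3.8}
\liminf_{j\to\infty}I((\Pi^ju-kv)^+)=0\quad\Longrightarrow\quad\gamma\leq k .
\end{equation}
By \eqref{3.6} and Lemma \ref{lem2.2}, every subsequence of $(\Pi^ju)$ has a further subsequence converging to some $\bar u\in\PP(\infty)$. For each integer $m$, the function $\Pi^m\bar u$ is again such a limit. Hence $\bar u\leq\gamma v$ in $K$.

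Suppose $\bar u\not\equiv\gamma v$. Then $\gamma>0$, and Lemma \ref{lem3.4} gives $k\in(0,\gamma)$ with $I((\Pi^m\bar u-kv)^+)\to0$ as $m\to\infty$. By continuity of $I$, this contradicts \eqref{3.8}. So $\Pi^ju\to\gamma v$ in $W^{1,p}_{\rm loc}(\rn\sem\{0\})$ and locally uniformly in $K$. Convergence along all $r\to0$ follows from \eqref{2.4}.

Finally, $u>0$ in $A_0$ by Harnack's inequality. Hence $I((Lu-v)^-)\to0$ as $L\to\infty$. For large $L$, \eqref{3.5} with the sign $-$ gives $L\gamma\geq1/2$. Thus $\gamma>0$.

\subsection{Proof of Theorem \ref{thmA} $(b)$}
Let $u\not\equiv0$ and put $M(R)=\sup_{O(R)}u$. By \eqref{1.6} there are $C<\infty$ and a sequence of integers $m\to\infty$ along which $M(2^{m+2})\leq CM(2^m)$. The functions
\[
U_m=u\circ T_{2^m}/M(2^m)
\]
are bounded by $C$ in $O(4)$ and have supremum $1$ over $O(1)$. By \eqref{3.6}, $U_m\leq c\rho^\ell$ in $O(1)$. So, along a subsequence, $U_m\to U\in\PP(4)$ as in Lemma \ref{lem2.2}. The supremum of $U_m$ over $O(1)$ is approached in a fixed annulus, so $U\not\equiv0$ by Lemma \ref{lem2.1} $(b)$. By part $(c)$, $\Pi^jU\to\gamma v$ for some $\gamma>0$.

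Let $\ep>0$ be small. Fix $j$ with $I(\Pi^jU/\gamma-v)<\ep^2$. The same inequality holds for $U_m$ when $m$ is large. Put $\beta_m=2^{m\ell}/(\gamma M(2^m))$, so that $\Pi^{m+l}U_m/\gamma=\beta_m\Pi^lu$ for every integer $l$. Lemma \ref{lem3.3}, with both signs, gives for large $m$
\[
I\big((|\beta_m\Pi^lu-v|-c_0\ep v)^+\big)\leq2\cdot4^{j-m-l}\ep^2 .
\]
The numbers $\beta_m$ do not depend on $\ep$ or $l$. Hence $\beta_mu\to v$ in measure on every dyadic annulus. It follows that $u$ is a constant multiple of $v$.

\subsection{Proof of Theorem \ref{thmA} $(d)$}
We apply the lemmas above in $K'$, with $v$ the homogeneous solution there. Let $u$ be the homogeneous solution in $K$. By Lemma \ref{lem2.2}, $u$ belongs to the class $\PP^+(\infty)$ of $K'$. So \eqref{3.6} gives $|\la_i(K)|\geq|\la_i(K')|$.

If equality holds, then $\Pi u=u$, and \eqref{3.5} gives $u\leq kv$ for some $k$. Multiply $u$ by a constant so that the least such $k$ is $1$. Then Lemma \ref{lem3.4} forces $u=v$ almost everywhere. Now $v$ is continuous and positive in $K'$, while the quasicontinuous representative of $u$ vanishes quasieverywhere outside $K$. Therefore $K'\sem K$ has $p$-capacity zero (see \cite[Chapter 4]{HKM}). Conversely, if this set has capacity zero, then $W_0^{1,p}(K)=W_0^{1,p}(K')$ (see \cite[Chapter 2]{HKM}), and equality follows from part $(b)$. The proof of Theorem \ref{thmA} is complete.

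\begin{remark}\label{rmk3}
Let $k_D(y)$ be the quasihyperbolic distance in $D$ from $y$ to a fixed point $y_0$. Suppose that $e^{tk_D}\in L^1(D)$ for some $t>0$, as is the case for Lipschitz bases and for $K(\pi)$. If $u\in\PP(\infty)$, Harnack's inequality gives $u(T_Ry)\leq cR^{c}e^{ck_D(y)}u(y_0)$ for $R\geq1$. Lemma \ref{lem2.1} $(b)$ with small $q$ then gives \eqref{1.6}.
\end{remark}

\section{Proof of Theorem \ref{thmB}}\label{sec4}

From now on $\A=|\xi|^{p-2}\xi$ and $n\geq3$. Let $b=n-p$ if $i=1$ and $b=p-n$ if $i=2$. For $\ell>0$ put
\begin{equation}\label{4.1}
G(s)=s\,(1+s^2)^{\frac{p-2}2},\qquad F_\ell(s)=(1+s^2)^{\frac{p-2}2}\big[\ell(p-1)(1+s^2)+b\big].
\end{equation}
Note that $G'(s)=(1+s^2)^{(p-4)/2}(1+(p-1)s^2)>0$ and that $G$ maps $[0,\infty)$ onto itself. The next lemma is the only place where the hypotheses on $p$ are used.

\begin{lemma}\label{lem4.1}
Let $\ell>0$ and $\ell p+b>0$. Suppose that either $p\geq2$, or
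\begin{equation}\label{4.2}
3/2\leq p<2\qquad\text{and}\qquad\ell p\,(2p-3)\geq2(2-p)\,b .
\end{equation}
Then the function
\[
N(t)=\ell p+\frac{(p-2)(\ell p+b)}{1+(p-1)t^2}
\]
is positive, and for all $s,t>0$,
\begin{equation}\label{4.3}
\frac{F_\ell(s)-F_\ell(t)}{s}\leq N(t)\,\big(G(s)-G(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Differentiating \eqref{4.1} we find $F_\ell'(s)=sG'(s)N(s)$. Fix $t$ and let
\[
\Xi(s)=N(t)\,s\,(G(s)-G(t))-F_\ell(s)+F_\ell(t).
\]
Then $\Xi(t)=0$ and
\begin{equation}\label{4.4}
\Xi'(s)=N(t)\big(G(s)-G(t)\big)+sG'(s)\big(N(t)-N(s)\big).
\end{equation}
It suffices to show that $(s-t)\,\Xi'(s)\geq0$. If $p\geq2$ this is clear, since $N$ is positive and nonincreasing.

Assume \eqref{4.2}. Then $N(0)\geq\ell p/2$, and $a=\ell p/N(0)$ lies in $(1,2]$. With $x=(p-1)s^2$ and $\tau=t/s$ we have $N(s)=N(0)(1+ax)/(1+x)>0$, and
\[
\Big|\frac{N(s)}{N(t)}-1\Big|=\frac{(a-1)\,|1-\tau^2|\,x}{(1+x)(1+a\tau^2x)}\leq\frac{|1-\tau^2|}{(1+\tau)^2}=\frac{|s-t|}{s+t}.
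\]
Here we used $(1+x)(1+\tau^2x)\geq(1+\tau)^2x$. Next,
\[
\frac{sG''(s)}{G'(s)}=\frac{(p-2)s^2\,(3+(p-1)s^2)}{(1+s^2)(1+(p-1)s^2)}\in[-3/2,0].
\]
So $G'$ decreases and $s^2G'$ increases. If $s>t$, the first fact gives $G(s)-G(t)\geq G'(s)(s-t)$. If $s<t$, the second gives $G(t)-G(s)\geq sG'(s)(t-s)/t$. In both cases
\[
|G(s)-G(t)|\geq sG'(s)\,|s-t|/(s+t).
\]
Thus the first term in \eqref{4.4} is at least as large in absolute value as the second, and the lemma follows.
\end{proof}

Put $S=S(\theta)=\sin^{n-2}\theta$ and $\Phi_\ell=F_\ell\circ G^{-1}$. We will compare with solutions of
\begin{equation}\label{4.5}
Q'=S\,\Phi_\ell(Q/S),
\end{equation}
which is a form of the equation of Krol' \cite{K}.

\begin{lemma}\label{lem4.2}
Let $0<\al<\pi$. Let $Q,Q^*$ be positive and locally absolutely continuous on $(0,\al)$, with $Q/S$ and $Q^*/S$ bounded near $0$. Suppose that $Q^*$ solves \eqref{4.5} and that $Q'\leq S\,\Phi_\ell(Q/S)$ almost everywhere. Then $Q\leq Q^*$. If in addition $Q\to\infty$ as $\theta\to\al$, then $Q\equiv Q^*$.
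\end{lemma}
\begin{proof}
The function $\Phi_\ell$ is smooth on $[0,\infty)$. So for each $\theta_1<\al$ there is $L$ with $(Q-Q^*)'\leq L|Q-Q^*|$ on $(0,\theta_1)$. Since $Q-Q^*\to0$ at $0$, Gronwall's inequality gives $Q\leq Q^*$.

For the second claim let $Z=Q^{-1/(p-1)}$ and $\Psi(z)=z^p\Phi_\ell(z^{1-p})$. Then
\[
Z'\geq-\tfrac1{p-1}\,S^{-\frac1{p-1}}\,\Psi\big(S^{\frac1{p-1}}Z\big),
\]
with equality for $Z^*=(Q^*)^{-1/(p-1)}$. If $z^{1-p}=G(1/y)$, then
\[
z=y\,(1+y^2)^{-\frac{p-2}{2(p-1)}},\qquad\Psi(z)=(1+y^2)^{-\frac{p-2}{2(p-1)}}\big[\ell(p-1)(1+y^2)+by^2\big].
\]
Hence $\Psi$ is smooth up to $z=0$, and so Lipschitz on bounded sets. Therefore, for each $\theta_1\in(0,\al)$ there is $L$ such that $e^{L\theta}(Z-Z^*)$ is nondecreasing on $(\theta_1,\al)$. This function is nonnegative and tends to $0$ at $\al$, so it vanishes.
\end{proof}

Now let $K$ be any cone with $\sigma(D)<\sigma(\sph)$. Let $\ell=|\la_i(K)|$ and let $\phi$ be the restriction of $u_i$ to $\sph$, normalized by $\sup\phi=1$. By \eqref{1.5} $(i)$ and homogeneity, $\phi\in W^{1,p}_0(D)$, and $\phi$ solves \eqref{1.2}. The function $u_i$ is $C^1$ in $K$ by \cite{T}, and its gradient does not vanish by \eqref{3.1}. Hence $\phi\in C^\infty(D)$. The constant on the right of \eqref{1.2} equals $\ell\,[\ell(p-1)+b]$. Testing \eqref{1.2} with $\phi$ therefore shows that
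\begin{equation}\label{4.6}
F_\ell(0)=\ell(p-1)+b>0 .
\end{equation}
Put $\psi=-\ell^{-1}\log\phi\geq0$ and $s=|\nabla\psi|$. Then \eqref{1.2} becomes
\begin{equation}\label{4.7}
\dv\big((1+s^2)^{\frac{p-2}2}\nabla\psi\big)=F_\ell(s)\qquad\text{in }D .
\end{equation}
For $\tau>0$ define
\[
D_\tau=\{\psi<\tau\},\qquad\Sigma_\tau=\{\psi=\tau\},\qquad\mu(\tau)=\sigma(D_\tau),\qquad q(\tau)=\int_{D_\tau}F_\ell(s)\,d\sigma .
\]
These are subsets of $D$, and they need not be relatively compact in $D$. Still $q(\tau)<\infty$, because $s\leq c(\tau)|\nabla\phi|$ on $D_\tau$.

\begin{lemma}\label{lem4.3}
The functions $\mu$ and $q$ are locally absolutely continuous and tend to $0$ as $\tau\to0$. For almost every $\tau>0$, the perimeter of $D_\tau$ in $\sph$ equals $\HH(\Sigma_\tau)$, and
\begin{equation}\label{4.8}
q=\int_{\Sigma_\tau}G(s)\,d\HH,\qquad\mu'=\int_{\Sigma_\tau}\frac{d\HH}s,\qquad q'=\int_{\Sigma_\tau}\frac{F_\ell(s)}s\,d\HH .
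\end{equation}
Moreover, $q\leq c\mu$ for small $\tau$, and $q\to\infty$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
On $\{s=0\}$ we have $\Delta\psi=F_\ell(0)>0$, whereas the Hessian of $\psi$ vanishes almost everywhere on this set. So $\{s=0\}$, which contains $\{\psi=0\}$, has measure zero. The coarea formula now gives the first assertion and the formulas for $\mu'$ and $q'$. The statement about perimeter follows by comparing the coarea formula for $\phi\in W^{1,1}(\sph)$ with that for $\phi\in C^\infty(D)$.

The function $\phi^{1-p}(\tau-\psi)^+$ is a Lipschitz function of $\phi$ which vanishes for $\phi$ near $0$. Hence it is admissible in \eqref{1.2}. Using it we obtain
\begin{equation}\label{4.9}
\int_{D_\tau}s\,G(s)\,d\sigma=\int_D(\tau-\psi)^+F_\ell(s)\,d\sigma=\int_0^\tau q(t)\,dt .
\end{equation}
Differentiating in $\tau$ gives the first formula in \eqref{4.8}. By \eqref{4.6} we have $\ell(p-1)sG(s)\leq F_\ell(s)\leq c\,(1+sG(s))$. So \eqref{4.9} implies
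\[
\ell(p-1)\int_0^\tau q(t)\,dt\leq q(\tau)\leq c\,\mu(\tau)+c\,\tau q(\tau).
\]
Since $q$ is positive and nondecreasing, the last two claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\ell=|\la_i(K)|$ and $\ell^*=|\la_i(\al)|$, and write $F^*=F_{\ell^*}$, $\Phi^*=\Phi_{\ell^*}$. We first check that Lemma \ref{lem4.1} applies to $\ell^*$. By \eqref{4.6}, $\ell^*p+b>0$. If $i=2$ and $3/2\leq p<2$, then $b<0$, so \eqref{4.2} holds. If $i=1$ and $\al\leq\pi/2$, then $\ell^*\geq\la_1(\pi/2)=1$. In this case \eqref{4.2} follows from $p(2p-3)\geq2(2-p)(n-p)$, which is the same as $p\geq4n/(2n+1)$.

Let $\psi^*$ be the function in \eqref{4.7} for $K(\al)$. By Theorem \ref{thmA} $(b)$ it depends only on the polar angle $\theta$. So $Q^*=S\,G(d\psi^*/d\theta)$ satisfies $(Q^*)'=S\,F^*(d\psi^*/d\theta)>0$. Thus $Q^*$ is a positive solution of \eqref{4.5}, with $\ell^*$ in place of $\ell$, and $Q^*/S$ is bounded near $0$.

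Suppose now that $\ell\leq\ell^*$. Let $\omega$ be the area of $\mathbb S^{n-2}$, and define $\theta=\theta(\tau)$ by $\mu(\tau)=\omega\int_0^\theta S$. By the isoperimetric inequality on the sphere (see \cite{BDF}), for almost every $\tau$,
\begin{equation}\label{4.10}
\HH(\Sigma_\tau)\geq\omega\,S(\theta),
\end{equation}
with equality only if $D_\tau$ is a spherical cap up to a null set. In particular $\mu'>0$ almost everywhere. So $\tau\mapsto\theta$ is an increasing bijection of $(0,\infty)$ onto $(0,\al)$ with a locally absolutely continuous inverse. Define
\[
Q(\theta)=q(\tau)/\omega,\qquad t=G^{-1}(Q/S).
\]
By Lemma \ref{lem4.3}, $Q$ is locally absolutely continuous, $Q/S$ is bounded near $0$, and $Q\to\infty$ as $\theta\to\al$.

From \eqref{4.1}, $F_\ell\leq F^*-(p-1)(\ell^*-\ell)$. We integrate \eqref{4.3}, written for $\ell^*$, over $\Sigma_\tau$, and use \eqref{4.8} together with $q=\omega S\,G(t)$. The result is
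\begin{equation}\label{4.11}
q'\leq\big[F^*(t)-(p-1)(\ell^*-\ell)\big]\,\mu'-N(t)\,G(t)\,\big[\HH(\Sigma_\tau)-\omega S\big].
\end{equation}
Since $dQ/d\theta=S\,q'/\mu'$, we deduce from \eqref{4.10} and \eqref{4.11} that $dQ/d\theta\leq S\,\Phi^*(Q/S)$. By Lemma \ref{lem4.2}, $Q\equiv Q^*$. Therefore $q'=F^*(t)\mu'$ almost everywhere. Returning to \eqref{4.11}, we see that $\ell=\ell^*$ and that equality holds in \eqref{4.10} for almost every $\tau$.

This proves \eqref{1.7}. It also shows that if equality holds in \eqref{1.7}, then almost every $D_\tau$ is a cap up to a null set. Letting $\tau\to\infty$, we find that $D$ agrees with an open cap of radius $\al$ up to a null set. As $D$ is open, it is contained in this cap. The description of the equality cases now follows from Theorem \ref{thmA} $(d)$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec5}

Let $\theta$ be the polar angle, so that $x_1=|x|\cos\theta$. For $0<\de<\pi/8$ consider the connected cones
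\[
K_1=\{\theta<\pi-\de\}=K(\pi-\de),\qquad K_2=\{\de<\theta<\pi-\de\},
\]
and put $\ell_j(\de)=\la_1(K_j)$. We use the notation of section \ref{sec4} with $b=n-p$. Also let
\[
m=\frac{n-2}{p-1}>1,\qquad d=\frac{2-p}{p-1},\qquad\beta=\frac{n-p}{p-1},\qquad\chi_0(\tau)=\big(1+(b\tau)^{-2}\big)^{-1/2},
\]
\[
y_1=2\beta\int_0^{\pi/2}\cos^m\tau\,d\tau,\qquad\qquad y_2=\beta\int_0^{\pi/2}\chi_0(\tau)^d\cos^m\tau\,d\tau .
\]

\begin{lemma}\label{lem5.1}
We have
\[
\liminf_{\de\to0}\ \de^{1-m}\ell_1(\de)\geq\frac{m-1}{y_1}\qquad\text{and}\qquad\limsup_{\de\to0}\ \de^{1-m}\ell_2(\de)\leq\frac{m-1}{y_2}.
\]
\end{lemma}
\begin{proof}
Fix $j$ and write $\ell=\ell_j(\de)$. By uniqueness, the function $\psi$ for $K_j$ depends only on $\theta$, and for $j=2$ it is even about $\pi/2$. Let $\theta_1=0$ and $\theta_2=\pi/2$. Then $Q=S\,G(\psi')$ vanishes at $\theta_j$, and $Q'=S\,F_\ell(\psi')>0$. So $s=\psi'>0$ on $(\theta_j,\pi-\de)$. By Lemma \ref{lem4.3}, $Q\to\infty$ as $\theta\to\pi-\de$. Put
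\[
\chi=s\,(1+s^2)^{-1/2}<1,\qquad Y=Q^{1/(p-1)}=s\,\chi^d\sin^m\theta .
\]
In terms of $Y$ the equation reads
\begin{equation}\label{5.1}
Y'=\chi^d\big(\beta+\ell(1+s^2)\big)\sin^m\theta=\beta\chi^d\sin^m\theta+\ell\,\chi^{-2-d}\,Y^2\sin^{-m}\theta .
\end{equation}
For $\theta\geq\pi/2$ we have $S'\leq0$, and so $G'(s)s'\geq F_\ell(s)$. Since $G'(s)\leq(1+s^2)^{(p-2)/2}$, it follows that $s'\geq b$. Hence
\begin{equation}\label{5.2}
\chi(\theta)\geq\chi_0(\theta-\pi/2)\ \text{ for }\theta>\pi/2,\qquad Y(\theta)\geq c^{-1}\ \text{ for }\theta\geq3\pi/4,
\end{equation}
where $c=c(p,n)$. Fix $0<\eta<\pi/4$ and let $\de<\eta/2$. Put $J=\int_{\pi-\eta}^{\pi-\de}\sin^{-m}\theta\,d\theta$, and note that $\de^{m-1}J\to1/(m-1)$ as $\de\to0$. Dividing \eqref{5.1} by $Y^2$ and integrating, we get
\begin{equation}\label{5.3}
\ell J\leq1/Y(\pi-\eta).
\end{equation}

If $j=2$, then \eqref{5.1} and \eqref{5.2} give $Y(\pi-\eta)\geq\beta\int_0^{\pi/2-\eta}\chi_0^d\cos^m\tau\,d\tau$. Insert this in \eqref{5.3}, let $\de\to0$, and then let $\eta\to0$. This proves the second claim.

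Let $j=1$. By \eqref{5.2} and \eqref{5.3}, $\ell\to0$ as $\de\to0$. Since $\ell\leq\ell_1(\eta/2)$, Lemma \ref{lem4.2} bounds $Q$ by the corresponding function for $K(\pi-\eta/2)$. Thus $s\leq c(\eta)$ on $(0,\pi-\eta]$, and the first expression in \eqref{5.1} yields
\begin{equation}\label{5.4}
\limsup_{\de\to0}Y(\pi-\eta)\leq\beta\int_0^\pi\sin^m\theta\,d\theta=y_1 .
\end{equation}
On $[\pi-\eta,\pi-\de)$ we have $s\geq Y\sin^{-m}\theta\geq c^{-1}\eta^{-m}$. So $\chi^{-2-d}\leq1+c\eta$ there. Dividing \eqref{5.1} by $Y^2$ and integrating once more, we obtain
\[
1/Y(\pi-\eta)\leq c\eta+(1+c\eta)\,\ell J .
\]
Using \eqref{5.4}, and letting first $\de\to0$ and then $\eta\to0$, we get the first claim.
\end{proof}

To prove Theorem \ref{thmC}, let $\de_1=\pi-\al$. Choose $\de_2$ so that $K_2$, with $\de=\de_2$, has the same solid angle as $K(\al)$. Then $\de_1/\de_2\to2^{1/(n-1)}$ as $\al\to\pi$. By Lemma \ref{lem5.1},
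\begin{equation}\label{5.5}
\limsup_{\al\to\pi}\frac{\ell_2(\de_2)}{\ell_1(\de_1)}\leq\Lambda:=\frac{y_1}{y_2}\,2^{-\frac{m-1}{n-1}} .
\end{equation}
It remains to show that $\Lambda<1$. Let $W_m=\int_0^{\pi/2}\cos^m\tau\,d\tau$. Then $W_m^2\geq W_mW_{m+1}=\pi/(2(m+1))$. By Jensen's inequality, $y_1/y_2\leq2\exp(d\,\kappa)$, where
\[
\kappa=\frac1{W_m}\int_0^\infty\log\frac1{\chi_0(\tau)}\,d\tau=\frac{\pi}{2bW_m}.
\]
Now $m+1\leq(n-1)/(p-1)$, $b\geq n-2$, and $(p-1)(n-3)\geq14$. Therefore
\[
\kappa^2\leq\frac{\pi(m+1)}{2b^2}\leq\frac{\pi}{2(p-1)(n-3)}\leq\frac\pi{28}<\Big(\frac{\log2}2\Big)^2 .
\]
Since $(p-1)(m-1)=n-1-p$, we conclude that
\[
(p-1)\log\Lambda\leq-(2-p)(\log2-\kappa)+\frac{p\log2}{n-1}<\Big(\frac p{n-1}-\frac{2-p}2\Big)\log2 .
\]
The right side is negative, because $n(2-p)\geq4>2+p$. In view of \eqref{5.5}, the proof of Theorem \ref{thmC} is complete.

\section{Closing Remarks}\label{sec6}

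We mention three questions which are not settled here.

First, Ancona's theorem \cite{An} for the Laplacian needs no growth condition. We do not know whether \eqref{1.6} can be dropped from Theorem \ref{thmA} $(b)$ for the $p$-Laplacian in every cone. It is used only to produce a sequence of scales on which $u$ is doubling.

Second, Theorems \ref{thmB} and \ref{thmC} do not locate the exact range of $p$ in a fixed dimension. In particular, for $n=3$ and $p<2$ we have no counterexample to \eqref{1.7}. For $\la_2$ we know of no counterexample in any dimension, although the proof of Lemma \ref{lem4.1} requires a lower bound on $p$.

Third, when $p=2$ the Faber--Krahn inequality combines with Carleman's method to give sharp growth estimates in domains which are not cones (see \cite{FH}). For $p>2$ one may ask whether the estimates in Remark \ref{rmk2} hold in every open set that meets each sphere $\{|x|=r\}$ in a set of no greater area than $K(\al)$ does. Theorem \ref{thmC} shows that the corresponding statement for $p<2$ is false in large dimensions.

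\begin{thebibliography}{HKM}

\bibitem[ALV]{ALV} M. Akman, J. Lewis, and A. Vogel, \emph{Note on an eigenvalue problem with applications to a Minkowski type regularity problem in $\mathbb R^n$}, arXiv:1906.01576.

\bibitem[An]{An} A. Ancona, \emph{On positive harmonic functions in cones and cylinders}, Rev. Mat. Iberoam. \textbf{28} (2012), 201--230.

\bibitem[BDF]{BDF} V. B\"ogelein, F. Duzaar, and N. Fusco, \emph{A quantitative isoperimetric inequality on the sphere}, Adv. Calc. Var. \textbf{10} (2017), 223--265.

\bibitem[CF]{CF} G. Crasta and I. Fragal\`a, \emph{Faber--Krahn inequality for homogeneous normalized $p$-Laplacian type operators}, arXiv:2610.23593.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack inequality}, arXiv:1909.00062.

\bibitem[DE]{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. \textbf{20} (2008), 523--556.

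\bibitem[FH]{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. \textbf{51} (1976), 133--161.

\bibitem[GV]{GV} K. Gkikas and L. V\'eron, \emph{The spherical $p$-harmonic eigenvalue problem in non-smooth domains}, arXiv:1704.01037.

\bibitem[H]{H} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem[KR]{KR} M. G. Krein and M. A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspehi Mat. Nauk \textbf{3} (1948), no. 1, 3--95.

\bibitem[K]{K} I. N. Krol', \emph{The behavior of the solutions of a certain quasilinear equation near zero cusps of the boundary}, Trudy Mat. Inst. Steklov. \textbf{125} (1973), 140--146.

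\bibitem[KM]{KM} I. N. Krol' and V. G. Maz'ya, \emph{The absence of the continuity and H\"older continuity of the solutions of quasilinear elliptic equations near a nonregular boundary}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{26} (1972), 75--94.

\bibitem[LN]{LN} J. Lewis and K. Nystr\"om, \emph{Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. (2) \textbf{172} (2010), 1907--1948.

\bibitem[PV]{PV} A. Porretta and L. V\'eron, \emph{Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. \textbf{11} (2009), 1285--1305.

\bibitem[S]{S} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem[Sp]{Sp} E. Sperner, Jr., \emph{Zur Symmetrisierung von Funktionen auf Sph\"aren}, Math. Z. \textbf{134} (1973), 317--327.

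\bibitem[Ta]{Ta} G. Talenti, \emph{Nonlinear elliptic equations, rearrangements of functions and Orlicz spaces}, Ann. Mat. Pura Appl. (4) \textbf{120} (1979), 159--184.

\bibitem[To]{To} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations \textbf{8} (1983), 773--817.

\bibitem[T]{T} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem[Tr]{Tr} N. S. Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\end{thebibliography}

\end{document}
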